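\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{Primary 46E35. Secondary 26A33, 26B30.}

\title[A short proof of the Bourgain-Br\'ezis-Mironescu formula]{A short proof of the Bourgain-Br\'ezis-Mironescu formula in arbitrary bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Drelichman and Dur\'an on the limit, as $s\nearrow 1$, of a restricted fractional Sobolev seminorm in an arbitrary bounded domain. It rests on $L^p$ duality, the mean value theorem and Fatou's lemma, and it treats all $L^p$ functions at once, whether or not they belong to $W^{1,p}$.
\end{abstract}

\keywords{Fractional Sobolev spaces, difference quotients, irregular domains.}

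\maketitle

\section{Introduction}

Bourgain, Br\'ezis and Mironescu \cite{BBM} proved that, if $\Omega\subset\mathbb{R}^n$ is a smooth bounded domain and $1<p<\infty$, then every $f\in L^p(\Omega)$ satisfies
\begin{equation}
\label{BBM}
\lim_{s\nearrow 1}(1-s)\int_\Omega\int_\Omega\frac{|f(y)-f(x)|^p}{|x-y|^{n+sp}}\,dy\,dx=K_{n,p}\|\nabla f\|_p^p .
\end{equation}
Here and below, $K_{n,p}=\frac1p\int_{\mathbb{S}^{n-1}}|\sigma_n|^p\,d\sigma$, and $\|\nabla f\|_p$ is taken to be infinite for $f\notin W^{1,p}(\Omega)$.

Some regularity of $\Omega$ is needed, since in a slit disc a Sobolev function can jump across the slit (see \cite[Remark 5]{B}). Drelichman and Dur\'an \cite{DD} showed that none is needed if, as in the seminorm of \cite{HV}, one only integrates over those $y$ whose distance to $x$ is less than a fixed fraction of $\operatorname{dist}(x,\partial\Omega)$. Our purpose is to give a simpler proof of their theorem.

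The proof in \cite{DD} computes the limit of the inner integral for $C^2$ functions, dominates that integral by a maximal function of Calder\'on, and reaches $W^{1,p}(\Omega)$ through the Meyers-Serrin theorem. Functions outside $W^{1,p}(\Omega)$ require a second argument, in which \eqref{BBM} itself is applied on an exhaustion by smooth domains. Mohanta \cite{Mo} extended the result to all open sets and to seminorms with two exponents. When these exponents are equal he avoids maximal functions, but he still uses the pointwise limit, the density of smooth functions and the exhaustion.

The work closest to ours is that of Li and Wang \cite{LW}, who treat $p=1$ on arbitrary open sets. They write the energy in polar coordinates and study the norm of the difference quotients in each fixed direction. For $f\in BV(\Omega)$, they bound this norm from above by the theory of one-dimensional restrictions of $BV$ functions, and from below by means of test functions \cite[Propositions 3.2 and 3.3]{LW}, and they conclude with a concentration lemma. Functions outside $BV(\Omega)$ are again handled separately, by mollification and a limit formula for smooth functions \cite[Section 4]{LW}. They also obtain results on general kernels, $\Gamma$-convergence and compactness, which we do not pursue.

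The reduction to a fixed direction and the lower bound by test functions that we use are those of \cite{LW}. The characterization of $W^{1,p}$ by difference quotients and duality is of course classical (see \cite[Proposition 9.3]{Bbook}), and in the whole space related arguments based on translations can be found in \cite[Section 4]{F} and \cite{LZ}.

Two observations allow us to dispense with the rest. First, the upper and the lower bound both follow from the differentiability of a single function of one variable, $t\mapsto\int f(x+t\sigma)\varphi(x)\,dx$, where $\varphi$ is a test function. This requires no regularity of $f$, so $f$ is never approximated or restricted to lines. Second, if $f\notin W^{1,p}(\Omega)$, then its derivative fails to be in $L^p(\Omega)$ in \emph{almost every} direction, because the remaining directions lie in a proper subspace. Hence the computation that gives the finite limit also gives the infinite one, and no second argument is needed.

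The statement to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.1]{DD}}]
\label{teo}
Let $\Omega\subset\mathbb{R}^n$ be a bounded domain, and write $d(x)=\operatorname{dist}(x,\partial\Omega)$. Given $0<\tau<1$, $1<p<\infty$ and $f\in L^p(\Omega)$, set
$$
E(s)=(1-s)\int_\Omega\int_{|x-y|<\tau d(x)}\frac{|f(y)-f(x)|^p}{|x-y|^{n+sp}}\,dy\,dx,\qquad 0<s<1.
$$
Then, as an equality in $[0,\infty]$,
\begin{equation}
\label{limit}
\lim_{s\nearrow 1}E(s)=K_{n,p}\|\nabla f\|_p^p .
\end{equation}
\end{theorem}

\begin{remark}
With $R=\tau\sup_\Omega d$, the proof also gives the explicit estimate
\begin{equation}
\label{upper}
E(s)\le R^{p(1-s)}K_{n,p}\|\nabla f\|_p^p\qquad\text{for all } 0<s<1,
\end{equation}
which is asymptotically sharp by \eqref{limit}.
\end{remark}

The two observations above are the two lemmas of Section \ref{prelim}. In Section \ref{main} we deduce the theorem from them by a change of variables.

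\section{Preliminary results}
\label{prelim}

We fix a Borel representative of $f$ and extend it by zero outside $\Omega$. For an open set $U\subset\mathbb{R}^n$ and $p'=p/(p-1)$, let
$$
\mathcal{B}(U)=\{\varphi\in C_c^\infty(U):\|\varphi\|_{p'}\le 1\}.
$$
Since $C_c^\infty(U)$ is dense in $L^{p'}(U)$, whose dual is $L^p(U)$, every distribution $T$ on $U$ satisfies
\begin{equation}
\label{dual}
\|T\|_{L^p(U)}=\sup_{\varphi\in\mathcal{B}(U)}|\langle T,\varphi\rangle|,
\end{equation}
where the left-hand side means $\infty$ if $T\notin L^p(U)$. For $v\in\mathbb{R}^n$, we denote by $\partial_vf=v\cdot\nabla f$ the distributional derivative of $f$ in $\Omega$, and by $\|\partial_vf\|_p\in[0,\infty]$ its $L^p(\Omega)$ norm in this sense.

For $r>0$ and $\sigma\in\mathbb{S}^{n-1}$, consider the open set and the difference quotient
$$
\Omega_r=\{x\in\Omega:\tau d(x)>r\},\qquad Q(r,\sigma)=\frac1r\,\|f(\cdot+r\sigma)-f\|_{L^p(\Omega_r)}.
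$$

\begin{lemma}
\label{quotients}
For all $f\in L^p(\Omega)$ and $\sigma\in\mathbb{S}^{n-1}$,
$$
Q(r,\sigma)\le\|\partial_\sigma f\|_p\quad\text{for every } r>0,\qquad\text{and}\qquad\lim_{r\searrow 0}Q(r,\sigma)=\|\partial_\sigma f\|_p .
$$
\end{lemma}

\begin{proof}
Given $\varphi\in\mathcal{B}(\Omega)$, let $\varphi_t=\varphi(\cdot-t\sigma)$ and
$$
g(t)=\int_{\mathbb{R}^n}f(x+t\sigma)\varphi(x)\,dx=\int_{\mathbb{R}^n}f(x)\varphi_t(x)\,dx .
$$
The first expression shows that
\begin{equation}
\label{increment}
\frac{g(r)-g(0)}{r}=\int_{\mathbb{R}^n}\frac{f(x+r\sigma)-f(x)}{r}\,\varphi(x)\,dx .
\end{equation}
The second shows that $g$ is smooth, with $g'(t)=-\int f\,\partial_\sigma\varphi_t\,dx$. Thus $g'(t)=\langle\partial_\sigma f,\varphi_t\rangle$ whenever $\varphi_t$ is supported in $\Omega$.

If $\varphi\in\mathcal{B}(\Omega_r)$ and $0\le t\le r$, then $\varphi_t\in\mathcal{B}(\Omega)$, because $d>r$ on $\Omega_r$. Hence $|g'|\le\|\partial_\sigma f\|_p$ on $[0,r]$ and, by the mean value theorem, \eqref{increment} has absolute value at most $\|\partial_\sigma f\|_p$. Taking the supremum over $\varphi\in\mathcal{B}(\Omega_r)$, we get $Q(r,\sigma)\le\|\partial_\sigma f\|_p$ from \eqref{dual}.

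On the other hand, any $\varphi\in\mathcal{B}(\Omega)$ belongs to $\mathcal{B}(\Omega_r)$ for all small $r$, and then \eqref{increment} has absolute value at most $Q(r,\sigma)$. Therefore
$$
|\langle\partial_\sigma f,\varphi\rangle|=|g'(0)|\le\liminf_{r\searrow 0}Q(r,\sigma).
$$
Taking the supremum over $\varphi\in\mathcal{B}(\Omega)$ gives $\|\partial_\sigma f\|_p\le\liminf_{r\searrow 0}Q(r,\sigma)$.
\end{proof}

It remains to average over the directions.

\begin{lemma}
\label{average}
For all $f\in L^p(\Omega)$,
$$
\frac1p\int_{\mathbb{S}^{n-1}}\|\partial_\sigma f\|_p^p\,d\sigma=K_{n,p}\|\nabla f\|_p^p .
$$
\end{lemma}

\begin{proof}
By rotation invariance, $\frac1p\int_{\mathbb{S}^{n-1}}|\sigma\cdot\xi|^p\,d\sigma=K_{n,p}|\xi|^p$ for each $\xi\in\mathbb{R}^n$. If $f\in W^{1,p}(\Omega)$, take $\xi=\nabla f(x)$ and integrate over $\Omega$. If $f\notin W^{1,p}(\Omega)$, then $\{v\in\mathbb{R}^n:\partial_vf\in L^p(\Omega)\}$ is a proper linear subspace of $\mathbb{R}^n$, so it meets $\mathbb{S}^{n-1}$ in a null set, and both sides are infinite.
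\end{proof}

\section{Proof of Theorem \ref{teo}}
\label{main}

Let $R=\tau\sup_\Omega d\in(0,\infty)$ and $\varepsilon=p(1-s)$. All the integrals below take values in $[0,\infty]$.

\medskip

{\bf STEP 1:} The energy can be written as
\begin{equation}
\label{identity}
E(s)=\frac{R^\varepsilon}{p}\int_{\mathbb{S}^{n-1}}\int_0^1Q(Rt^{1/\varepsilon},\sigma)^p\,dt\,d\sigma .
\end{equation}

\begin{proof}
Put $y=x+r\sigma$. The condition $|x-y|<\tau d(x)$ says that $x\in\Omega_r$, and it forces $r<R$. So, by Tonelli's theorem,
$$
E(s)=\frac1p\int_{\mathbb{S}^{n-1}}\int_0^RQ(r,\sigma)^p\,\varepsilon r^{\varepsilon-1}\,dr\,d\sigma .
$$
Now substitute $t=(r/R)^\varepsilon$.
\end{proof}

\medskip

{\bf STEP 2:} Estimate \eqref{upper} and the limit \eqref{limit} follow from \eqref{identity}.

\begin{proof}
By Lemma \ref{quotients}, the integrand in \eqref{identity} is at most $\|\partial_\sigma f\|_p^p$, so Lemma \ref{average} gives \eqref{upper}. Since $R^\varepsilon\to1$ as $s\nearrow1$, we have $\limsup_{s\nearrow1}E(s)\le K_{n,p}\|\nabla f\|_p^p$.

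For each $t\in(0,1)$ we have $Rt^{1/\varepsilon}\to0$ as $s\nearrow1$. Hence, by Lemma \ref{quotients} again, the integrand converges to $\|\partial_\sigma f\|_p^p$. Fatou's lemma and Lemma \ref{average} yield
$$
\liminf_{s\nearrow1}E(s)\ge\frac1p\int_{\mathbb{S}^{n-1}}\|\partial_\sigma f\|_p^p\,d\sigma=K_{n,p}\|\nabla f\|_p^p,
$$
and the theorem is proved.
\end{proof}

\begin{remark}
The same proof gives the extensions of \eqref{limit} to arbitrary open sets and to $p=1$ obtained in \cite{Mo} and \cite{LW}.

Neither lemma uses that $\Omega$ is bounded or connected. For a general open set, the two steps above with $R=1$ apply to the part of $E(s)$ where $|x-y|<1$. The remaining part is at most $2^p\|f\|_p^p\,|\mathbb{S}^{n-1}|(1-s)/(sp)$, which tends to zero.

For $p=1$ and $p'=\infty$, formula \eqref{dual} holds if its left-hand side is read as the total variation of $T$, which is infinite unless $T$ is a finite measure. Lemma \ref{quotients} is then unchanged. In Lemma \ref{average}, for $f\in BV(\Omega)$ we write $Df=\nu|Df|$ with $|\nu|=1$, take $\xi=\nu(x)$ and integrate with respect to $|Df|$. For $f\notin BV(\Omega)$, the vectors $v$ for which $\partial_vf$ is a finite measure form a proper subspace. Thus $E(s)$ tends to $K_{n,1}|Df|(\Omega)$ if $f\in BV(\Omega)$, and to $\infty$ if $f\in L^1(\Omega)\setminus BV(\Omega)$.
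\end{remark}

\end{document}
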